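# Near-Tight Robust Coresets from One Sampling Lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Li and Wu recently determined, up to logarithmic factors, the size of robust coresets for Euclidean $(k,z)$-clustering with $m$ outliers. This paper gives a short proof of their main theorem, the upper bound, for every constant $z\ge1$ and all $k$, $m$ and $\epsilon$. The analysis rests on a single one-sided concentration inequality. The only clustering result it quotes is a constant-factor approximation algorithm; in particular, it assumes no coreset theorem for $m=0$. We also give a shorter proof of the matching lower bound, with the same loss of $\log^3(1/\epsilon)$.

## 1 Introduction

We give a simpler proof of the optimal size of robust coresets in Euclidean space. In $(k,z)$-clustering with $m$ outliers, one chooses $k$ centers, discards the $m$ data points farthest from them, and pays the $z$-th power of the distance to the nearest center for every other point. A robust coreset is a weighted subset that preserves this cost for all centers and all outlier budgets up to $m$.

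Without outliers, the optimal size is $\tilde\Theta(Q_z(k,\epsilon))$ [CLSS22, CLS+22, HLW24, HHLX26], where
$$Q_z(k,\epsilon)=k\epsilon^{-2}\min\{k^{z/(z+2)},\epsilon^{-z}\}.$$
With outliers, the exponential bound of [FS12] was lowered to $O(m)+\mathrm{poly}(k/\epsilon)$ in [HJLW23] and improved further in [JL25, HJLW26]. Huang, Li and Wu [HLW26] then showed that the optimal size is $\Theta(m)+\tilde\Theta(Q_z+F_z)$, where
$$F_z(k,m,\epsilon)=\begin{cases}\min\{km^{z/(z+2)}\epsilon^{-4/(z+2)},\ k\epsilon^{-z-2}\},&1\le z\le2,\\ \min\{km,\ k\sqrt m\,\epsilon^{-z/2},\ k\epsilon^{-z-2}\},&z>2.\end{cases}$$

Their upper bound, the only earlier proof we know of, reduces the input to regular instances and runs two different chaining arguments on them. One of these needs a further localization step. It also imports from [HJLW26] a net construction and a separate coreset for the points near the reference centers. In this paper, one lemma replaces all of these components, and we prove it from scratch.

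### 1.1 Preliminaries

The exponent $z\ge1$ is fixed. Constants hidden in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $z$, and $\tilde O(\cdot)$ also hides powers of $\log(k+1)$ and $\log(1/\epsilon)$. For a set $E\subset\mathbb R^d$ with nonnegative weights $w_E$ and a function $f$, write $f(E)=\sum_x w_E(x)f(x)$. The input $X$ has unit weights.

**Robust coresets.** For real $0\le b\le w_E(E)$, let $\mathrm{cost}^{(b)}(E,\mathcal C)$ be the least value of $\sum_x w(x)\,\mathrm{dist}^z(x,\mathcal C)$ over weights $0\le w\le w_E$ obtained by removing total weight $b$. A weighted subset $S\subseteq X$ with $w_S(S)\ge m$ is a *robust $(\epsilon,m)$-coreset* if
$$|\mathrm{cost}^{(b)}(S,\mathcal C)-\mathrm{cost}^{(b)}(X,\mathcal C)|\le\epsilon\,\mathrm{cost}^{(b)}(X,\mathcal C)$$
for all sets $\mathcal C$ of $k$ centers and all real $b\in[0,m]$.

**Truncated costs.** For $u\ge0$, define
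$$f_{\mathcal C,u}(x)=\min\{\mathrm{dist}^z(x,\mathcal C),u\},\qquad f^+_{\mathcal C,u}(x)=\min\{(1+\epsilon)\,\mathrm{dist}^z(x,\mathcal C),u\}.$$
The next lemma is the duality used in [HLW26].

**Lemma 1.1.** *For all $u\ge0$ and $0\le b\le w_E(E)$,*
$$f_{\mathcal C,u}(E)\le\mathrm{cost}^{(b)}(E,\mathcal C)+bu,\qquad f^+_{\mathcal C,u}(E)\le(1+\epsilon)\,\mathrm{cost}^{(b)}(E,\mathcal C)+bu.$$
*The first inequality is an equality if some removal of weight $b$ takes only points with $\mathrm{dist}^z\ge u$ and leaves only points with $\mathrm{dist}^z\le u$. For every $b$ there is such a $u$.*

*Proof.* Remove the weight farthest from $\mathcal C$, which is optimal. Bound each minimum by its first argument on the retained weight and by $u$ on the removed weight. Under the stated condition this loses nothing for $f_{\mathcal C,u}$. The condition holds when $u$ is the largest retained value of $\mathrm{dist}^z$, or $0$ if nothing is retained. ∎

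We start from the same approximation algorithm as [HLW26].

**Fact 1.2** ([FKRS19]). *One can compute in polynomial time a set $A\subseteq X$ of at most $2k$ centers with $\mathrm{cost}^{(m)}(X,A)\lesssim\min_{|\mathcal C|=k}\mathrm{cost}^{(m)}(X,\mathcal C)$.*

### 1.2 Our Results

Our main result is a new proof of the main theorem of [HLW26].

**Theorem 1.3.** *Let $X\subset\mathbb R^d$ be finite, let $k\ge1$ and $0\le m\le|X|$ be integers, and let $0<\epsilon<1/2$. A polynomial-time algorithm outputs a weighted subset of size*
$$O(m)+\tilde O\big(Q_z(k,\epsilon)+F_z(k,m,\epsilon)\big)$$
*that is a robust $(\epsilon,m)$-coreset with probability at least $0.9$.*

Section 2 contains the whole proof. Section 3, which is independent of it, reproves the matching lower bound of [HLW26].

**Theorem 1.4.** *For all $k\ge1$, $m\ge0$ and $0<\epsilon\le\epsilon_0(z)$, there is a Euclidean dataset of more than $m$ points whose robust $(\epsilon,m)$-coresets all have size $\Omega\big(m+(Q_z+F_z)/\log^3(1/\epsilon)\big)$.*

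### 1.3 Technical Overview

**Upper bound.** We cut the clusters of $A$ into rings and sample from each ring, as in [Che09]. We keep three ideas from [HLW26]. Duality reduces the problem to comparing $f$ on one set with $f^+$ on the other. Small rings are stored exactly. Consequently, few sampled rings can consist mostly of outliers. The simplification has three sources.

(i) We pair each draw with an independent draw from the same ring. The gap $f^+-f$ then pays for the difference within the pair, up to a fixed cap. This holds whether the points are inliers or outliers, so one inequality (Lemma 2.1) covers all rings. Its proof chains with thresholded net points. Their supports are automatically controlled, so no localization is needed.

(ii) We rescale the radius of each cell so that all draws have the same weighted cost $\tau$. Rings of different radii and sizes can then be treated together.

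(iii) The few points beyond the last ring are almost unaffected when $A$ is added to the query. After this change, the same inequality applies to them.

**Lower bound.** We use the grid instance of [HLW26] with a different point set in each cell. A fourth-moment computation replaces their spectral estimates and their use of Warren's theorem. The test function is parity, as in [HHLX26]. We multiply it by a smooth window to keep the logarithmic loss cubic.

### 1.4 Related Work

Dual formulations were used for capacitated coresets in [PSSW26, PSS26], and [PSSW26] also allots samples to rings in proportion to their cost. Treating the outermost points separately goes back to [CSS21]. Rademacher sums with a negative offset were introduced in [RS14, LRS15]. Our nets combine Zhang's perceptron argument [Zha02] with anchoring at the nearest data point, a device familiar from terminal embeddings [NN19] and clustering nets [CLSS22, CLS+22]. Taking the better of two net bounds is also how $Q_z$ is obtained in [CLS+22, HLW24].

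## 2 Upper Bound

Let $A$ be given by Fact 1.2 and let $\Phi=\mathrm{cost}^{(m)}(X,A)$. If $\Phi=0$, then $|X|\le m+2k$ and we output $X$. We do the same whenever $|X|$ is below the size bound, so the number of draws below is polynomial. Otherwise set
$$L=\lceil\log_2(8k(m+1)\epsilon^{-z})\rceil,\quad K=2k(L+1),\quad \sigma_0=\frac{Q_z+F_z}{k},\quad \sigma=\lceil L^6\sigma_0\rceil,\quad \tau=\frac{\Phi}{K\sigma}.$$

**Cells.** Set aside the $m$ points farthest from $A$, and assign every other point to a nearest center $a_i\in A$. Let $X_i$ be the cluster of $a_i$ and $n_i$ its size. Put $\delta(x)=\mathrm{dist}^z(x,A)$ and $\Delta_i=\delta(X_i)/n_i$. Partition $X_i$ into the *rings*
$$P_{i,1}=\{\delta\le2\Delta_i\},\qquad P_{i,h}=\{2^{h-1}\Delta_i<\delta\le2^h\Delta_i\}\quad(2\le h\le L)$$
and the *tail* $T_i=\{\delta>2^L\Delta_i\}$. The nonempty rings and tails are the *cells*, and there are at most $K$ of them. Let $\varphi_P=2^h\Delta_i|P|$ for a ring $P=P_{i,h}$, and $\varphi_P=\delta(P)$ for a tail. Then $\sum_P\varphi_P\le4\Phi$.

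**Sampling.** Copy into $S$ the $m$ points set aside and all rings with at most $\sigma$ points. From every other cell $P$, make $s_P=\sigma+\lceil\varphi_P/\tau\rceil$ independent draws. A draw selects $x$ with probability $p(x)=1/|P|$ in a ring and $p(x)=\delta(x)/\delta(P)$ in a tail. It adds weight $\omega(x)=1/(s_Pp(x))$ to $x$.

Every point has expected weight $1$ in $S$. Every ring keeps its total weight exactly, and every tail keeps its value of $\delta(\cdot)$ exactly. The total number $s$ of draws satisfies
$$s\le6K\sigma,\qquad \tau s\le6\Phi,\qquad\log s\lesssim L.$$

**Levels.** For $x\in X_i$ in a sampled cell, let $r(x)=(\tau/\omega(x))^{1/z}$. Since $\omega(x)\delta(x)\le\varphi_P/s_P\le\tau$, we have $\|x-a_i\|\le r(x)$. On a ring $P$, the function $r$ is a constant $r_P$, so $P$ has diameter at most $2r_P$.

The *level* of a sampled cell with respect to $\mathcal C$ is the least $\rho\in\{4,8,16,\dots\}$ such that $\mathrm{dist}(x,\mathcal C)\le\rho r(x)$ throughout the cell. On a ring $P$ of level $\rho>4$, every point satisfies
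$$\mathrm{dist}(x,\mathcal C)>\rho r_P/2-2r_P\ge\rho r_P/4.\tag{1}$$

For a set $J$ of sampled cells, let $E_J$ be the part of $E$ in these cells, and let $s_J=\sum_{P\in J}s_P$. Call $(\mathcal C,u,J)$ a *$(\rho,t)$-query* if $1\le|\mathcal C|\le3k$, $u\ge0$, $|J|\le t$, every cell of $J$ has level $\rho$ with respect to $\mathcal C$, and $J$ contains only rings when $\rho>4$. This notion does not depend on the draws. Define
$$Z_{\rho,t}=\sup\big(f_{\mathcal C,u}(E_J)-f^+_{\mathcal C,u}(E'_J)-\epsilon\tau s_J\big),$$
where the supremum is over all $(\rho,t)$-queries and both choices of $(E,E')\in\{(X,S),(S,X)\}$. Taking $J=\emptyset$ shows that $Z_{\rho,t}\ge0$.

**Lemma 2.1.** *Let $B(\rho,t)=\rho^{z-2}\min\{\rho^2,t\}$. For every level $\rho\le16z/\epsilon$ and every $t\ge1$,*
$$\mathbb E\,Z_{\rho,t}\lesssim\epsilon^{-1}kL^3\tau\,B(\rho,t).$$

### 2.1 Proof of Theorem 1.3

There are $O(L^2)$ pairs of powers of two $(\rho,t)$ with $4\le\rho\le16z/\epsilon$ and $1\le t\le2K$. Also $k\tau\le\Phi/(L^7\sigma_0)$. By Lemma 2.1 and Markov's inequality, with probability at least $0.9$ all these pairs satisfy
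$$Z_{\rho,t}\lesssim\frac{\epsilon\Phi}{L^2}\cdot\frac{B(\rho,t)}{\epsilon^2\sigma_0}.\tag{2}$$
Assume this event. Rounding $t$ up extends (2) to all integers $1\le t\le K$.

Fix a set $\mathcal C$ of $k$ centers and $b\le m$. Let $E$ be whichever of $X$ and $S$ has the larger value of $\mathrm{cost}^{(b)}(\cdot,\mathcal C)$, and let $E'$ be the other. Denote their costs by $\Psi\ge\Psi'$. Fix an optimal removal from $E$ and a threshold $u$ giving equality for $E$ in Lemma 1.1. Then
$$\Psi-(1+\epsilon)\Psi'\le f_{\mathcal C,u}(E)-f^+_{\mathcal C,u}(E').\tag{3}$$
We show that the right-hand side is $O(\epsilon)(\Psi+\Phi)$. The copied points contribute at most $0$. The terms $\epsilon\tau s_J$ arising below come from disjoint sets $J$, so they add up to at most $6\epsilon\Phi$.

**Handling the rings.** On a ring of level $\rho>16z/\epsilon$, by (1), any two values of $\mathrm{dist}^z(\cdot,\mathcal C)$ differ by a factor of at most $(1+8/\rho)^z\le1+\epsilon$. Since the ring has the same weight in $E$ and $E'$, it contributes at most $0$.

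For each of the $O(L)$ remaining levels $\rho$, let $t_\rho$ be the number of sampled rings of level $\rho$. By (2), these rings contribute $O(\epsilon)(\Psi+\Phi)$ in total once we prove
$$B(\rho,t_\rho)\lesssim L\,\epsilon^2\sigma_0\,(1+\Psi/\Phi).\tag{4}$$
For $\rho=4$ this is clear, since $\epsilon^2\sigma_0\ge1$. Let $\rho>4$.

Let $\beta$ be the number of sampled rings that lose more than half of their weight in the removal. Each of them has weight more than $\sigma$, so $\beta\le2m/\sigma\le m/(2\sigma_0)$. By (1), any other sampled ring $P$ of level $\rho$ contributes to $\Psi$ at least
$$\tfrac12|P|(\rho r_P/4)^z=\tfrac12s_P\tau(\rho/4)^z\gtrsim\rho^z\Phi/K.$$
Hence $t_\rho\lesssim\beta+kL\rho^{-z}\Psi/\Phi$, and
$$B(\rho,t_\rho)\lesssim\min\{\rho^z,\beta\rho^{z-2}\}+L(1+\Psi/\Phi)\min\{\rho^z,k\rho^{-2}\}.$$

The second minimum is at most $k^{z/(z+2)}$ and is also $O(\epsilon^{-z})$. It is therefore $O(\epsilon^2Q_z/k)=O(\epsilon^2\sigma_0)$. The first minimum is $O(\epsilon^2\sigma_0)$ as well. Indeed, $\sigma_0\ge F_z/k$, so one of the following cases applies.

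- If $\sigma_0\ge\epsilon^{-z-2}$, then $\rho^z\lesssim\epsilon^{-z}\le\epsilon^2\sigma_0$.
- If $\sigma_0\ge m$, then $\beta=0$.
- If $z>2$ and $\sigma_0\ge\sqrt m\,\epsilon^{-z/2}$, then $\beta\rho^{z-2}\lesssim m\epsilon^{2-z}/\sigma_0\le\epsilon^2\sigma_0$.
- If $z\le2$ and $\sigma_0\ge m^{z/(z+2)}\epsilon^{-4/(z+2)}$, then the minimum is at most $(\rho^z)^{1-z/2}(\beta\rho^{z-2})^{z/2}=\beta^{z/2}\le(m/\sigma_0)^{z/2}\le\epsilon^2\sigma_0$.

This proves (4).

**Handling the tails.** Let $J$ be the set of all tails, $\mathcal C'=\mathcal C\cup A$ and $d_i=\mathrm{dist}(a_i,\mathcal C)$. For $x\in T_i$, the triangle inequality gives $\mathrm{dist}(x,\mathcal C)\le\mathrm{dist}(x,\mathcal C')+d_i$, and $\mathrm{dist}^z(x,\mathcal C')\le\delta(x)$. The standard inequality $(p+q)^z\le(1+\epsilon)p^z+O(\epsilon^{1-z})q^z$ therefore yields
$$f_{\mathcal C,u}(x)\le f_{\mathcal C',u}(x)+\epsilon\delta(x)+O(\epsilon^{1-z})d_i^z.$$
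Moreover $f^+_{\mathcal C,u}\ge f^+_{\mathcal C',u}$, and every tail has level $4$ with respect to $\mathcal C'$. The weight of $T_i$ in $E$ is at most $\delta(T_i)/(2^L\Delta_i)\le2^{-L}n_i\le\epsilon^zn_i$. So the tails contribute to (3) at most
$$Z_{4,K}+\epsilon\tau s_J+\epsilon\Phi+O(\epsilon)\sum_{i:\,T_i\ne\emptyset}n_id_i^z.$$

By (2), $Z_{4,K}\lesssim\epsilon\Phi$. If $T_i\ne\emptyset$, then $n_i\ge2^L\ge8m$. The ring $P_{i,1}$ has weight at least $n_i/2$ in $E$, so it retains at least $n_i/4$ after the removal. Each of its points satisfies $d_i^z\lesssim\mathrm{dist}^z(x,\mathcal C)+\Delta_i$. Thus the last sum is $O(\Psi+\Phi)$.

**Conclusion.** By Fact 1.2, $\Phi\lesssim\mathrm{cost}^{(b)}(X,\mathcal C)\le\Psi$. Hence (3) gives $\Psi-\Psi'\lesssim\epsilon\Psi$. Running the construction with a small constant multiple of $\epsilon$ gives the coreset guarantee. The $m$ copied points ensure that $w_S(S)\ge m$.

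**Coreset size.** We have $|S|\le m+7K\sigma=m+O(L^7(Q_z+F_z))$ and $Q_z+F_z\le2k\epsilon^{-z-2}$. If $\sqrt m\le k\epsilon^{-z-2}$, then $L\lesssim\log(k/\epsilon)$, and the size is $m+\tilde O(Q_z+F_z)$. Otherwise $L\lesssim\log m$, and the size is $m+O(\sqrt m\log^7m)=O(m)$. ∎

### 2.2 Proof of Lemma 2.1

We need a net for truncated distances and a chaining bound.

**Lemma 2.2.** *Let $W\subset\mathbb R^d$ consist of $N\ge1$ points with radii $r(x)>0$, and let $\rho\ge1\ge\alpha>0$. Let $\kappa=1$ if $\mathrm{diam}\,W\le2\min_xr(x)$, and $\kappa=\rho$ otherwise. Consider the pairs $(\mathcal C,U)$ with $|\mathcal C|\le3k$, $U\ge0$ and $\mathrm{dist}(x,\mathcal C)\le\rho r(x)$ on $W$. They can be divided into*
$$\exp\big(O(k\kappa^2\alpha^{-2}\log(2N\rho/\alpha))\big)$$
*classes such that, within a class, $\min\{\mathrm{dist}(x,\mathcal C),U\}$ varies by at most $\alpha r(x)$ for every $x\in W$.*

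*Proof.* Cut $[0,\infty)$ into $O(N\rho/\alpha)$ half-open intervals at the numbers $i\alpha r(x)/2$, for $x\in W$ and integers $0\le i\le2\rho/\alpha+1$. If two numbers lie in the same interval and one of them is at most $\rho r(x)$, they differ by at most $\alpha r(x)/2$.

Write a center as $c=x_0+\ell e$, where $x_0$ is a nearest point of $W$, $\ell\ge0$ and $\|e\|=1$. Let $\theta=\alpha/(16\kappa)$ and start with $p=0$. As long as some vector $y=\pm(x-x_0)/\|x-x_0\|$ with $x\in W\setminus\{x_0\}$ satisfies $\langle y,e-p\rangle>\theta$, add $\theta y$ to $p$. Each step lowers $\|e-p\|^2$ by more than $\theta^2$, so there are fewer than $\theta^{-2}$ steps. Given $x_0$, the final vector $p$ thus takes at most $(2N)^{\theta^{-2}}$ values, and
$$|\langle x-x_0,e-p\rangle|\le\theta\|x-x_0\|\qquad\text{for all }x\in W.$$
Label $c$ by $x_0$, $p$ and the interval containing $\ell$.

Suppose that $c'=x_0+\ell'e'$ has the same label as $c$, and that $\|x-c\|\le\rho r(x)$. Then $\ell\le\|x-c\|$ and $\|x-x_0\|\le2\kappa r(x)$. For $c''=x_0+\ell e'$,
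$$\big|\|x-c''\|^2-\|x-c\|^2\big|=2\ell\,|\langle x-x_0,e-e'\rangle|\le8\theta\kappa r(x)\,\|x-c\|.$$
Hence $\|x-c''\|\le\|x-c\|+\alpha r(x)/2$. Since $\|c'-c''\|=|\ell-\ell'|\le\alpha r(x)/2$, we get $\|x-c'\|\le\|x-c\|+\alpha r(x)$.

Classify $(\mathcal C,U)$ by the set of labels of its centers and the interval containing $U$. The number of classes is as claimed. The value $\min\{\mathrm{dist}(x,\mathcal C),U\}$ is at most $\rho r(x)$ and is attained by a center or by $U$. In either case, passing to another pair in the class raises it by at most $\alpha r(x)$. The lemma follows by symmetry. ∎

Below, $\xi_1,\dots,\xi_s$ are independent uniform signs.

**Lemma 2.3.** *Let $0<\eta\le1$ and $D\ge1$. Suppose that a nonempty set $V\subseteq[-1,1]^s$ has an $\alpha$-net in $\ell_\infty$ of size at most $\exp(D/\alpha^2)$ for every $\alpha\in[\eta/4,1]$. Then*
$$\mathbb E\sup_{v\in V}\sum_{j=1}^s\big(\xi_jv_j-\min\{|v_j|,\eta\}\big)\lesssim\frac{D\log^2(2/\eta)}{\eta}.$$

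*Proof.* Let $\alpha_h=2^h\eta/4$, and let $H\ge1$ be the least integer with $4\alpha_H>1$. Fix $v\in V$ and put $v^H=0$. For $0\le h<H$, obtain $v^h$ from an $\alpha_h$-net point for $v$ by replacing all coordinates of absolute value less than $3\alpha_h$ with zero. For every $h\le H$,
$$v^h_j=0\ \Rightarrow\ |v_j|<4\alpha_h,\qquad v^h_j\ne0\ \Rightarrow\ |v_j|\ge2\alpha_h\ \text{ and }\ |v_j-v_j^h|\le\alpha_h.$$
In particular, every $v^h$ is supported on $I=\mathrm{supp}\,v^0$, because $2\alpha_h\ge4\alpha_0$ for $h\ge1$.

For $j\notin I$ we have $|v_j|<\eta$, so the $j$-th summand is at most $0$. For $j\in I$, it is at most $\xi_jv_j^0+\eta/4-\eta/2$. The increments $y^h=v^h-v^{h+1}$ satisfy $\|y^h\|_\infty\le12\alpha_h$, and so $\|y^h\|_2^2\le144\alpha_h^2|I|$. With $\lambda_h=\eta/(288H\alpha_h^2)$, the whole sum is therefore at most
$$\langle\xi,v^0\rangle-\frac{\eta|I|}4\le\sum_{h<H}\Big(\langle\xi,y^h\rangle-\frac{\lambda_h}2\|y^h\|_2^2\Big).$$

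As $v$ ranges over $V$, the vector $y^h$ takes at most $\exp(2D/\alpha_h^2)$ values. For each fixed $y$, we have $\mathbb E\exp(\lambda_h\langle\xi,y\rangle-\lambda_h^2\|y\|_2^2/2)\le1$. By Jensen's inequality, the expected supremum of the $h$-th term is at most $2D/(\alpha_h^2\lambda_h)=576HD/\eta$. Summing over $h$ finishes the proof. ∎

We now prove Lemma 2.1.

**Symmetrization.** Let $x_1,\dots,x_s$ be the draws of $S$, and let $x_1',\dots,x_s'$ be the corresponding draws of an independent copy $S'$. For a $(\rho,t)$-query, put $G=\omega f_{\mathcal C,u}$ and $G^+=\omega f^+_{\mathcal C,u}$. Write $j\in J$ if draw $j$ is made from a cell of $J$. Since $S'$ is unbiased, Jensen's inequality applied to each choice of $(E,E')$ gives
$$\mathbb E\,Z_{\rho,t}\le2\,\mathbb E\sup\sum_{j\in J}\big(G(x_j)-G^+(x_j')-\epsilon\tau\big).$$

Let $\mu=(G^++G)/2$ and $\nu=(G^+-G)/2\ge0$. The $j$-th summand equals $\gamma_j-o_j$, where
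$$\gamma_j=\mu(x_j)-\mu(x_j'),\qquad o_j=\nu(x_j)+\nu(x_j')+\epsilon\tau.$$
Exchanging $x_j$ and $x'_j$ preserves the joint distribution, negates $\gamma_j$ and fixes $o_j$. Hence
$$\mathbb E\,Z_{\rho,t}\le2\,\mathbb E\sup\sum_{j\in J}(\xi_j\gamma_j-o_j).\tag{5}$$
From now on, condition on the draws.

**The offset.** Put $\lambda=6z\tau\rho^{z-1}$ and $\eta=\epsilon\rho/(12z4^z)\le1$, so that $\lambda\eta=\frac12\epsilon\tau(\rho/4)^z$. We claim that for all $j\in J$,
$$|\gamma_j|\le\lambda,\qquad o_j\ge\min\{|\gamma_j|,\lambda\eta\}.\tag{6}$$

If $\rho=4$, then $0\le\mu\le(1+\epsilon)\tau\rho^z\le\lambda$ on the cells of $J$, and $o_j\ge\epsilon\tau\ge\lambda\eta$.

If $\rho>4$, then $x_j$ and $x_j'$ lie in one ring $P$ and share the weight $\omega=\tau/r_P^z$. Their distances to $\mathcal C$ are at most $\rho r_P$ and differ by at most $2r_P$. Thus $|\gamma_j|\le(1+\epsilon)\omega z(\rho r_P)^{z-1}\cdot2r_P\le\lambda$. For the second inequality there are two cases.

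- If both points satisfy $(1+\epsilon)\mathrm{dist}^z(\cdot,\mathcal C)\ge u$, then $G^+(x_j)=G^+(x'_j)$. Since $\mu=G^+-\nu$, we get $|\gamma_j|=|\nu(x_j)-\nu(x_j')|\le o_j$.
- Otherwise, one of the two points has $\nu=\frac12\epsilon\omega\,\mathrm{dist}^z(\cdot,\mathcal C)$, which is at least $\lambda\eta$ by (1).

This proves (6).

**Nets.** Associate with each query the vector $v\in[-1,1]^s$ with $v_j=\gamma_j/\lambda$ for $j\in J$ and $v_j=0$ otherwise. Let $V$ be the set of these vectors, and let $\alpha\in[\eta/4,1]$.

Fix a nonempty $J$, and let $W$ consist of the points $x_j,x_j'$ with $j\in J$. Note that $f^+_{\mathcal C,u}=(1+\epsilon)f_{\mathcal C,u/(1+\epsilon)}$. We therefore classify a query by the classes, in Lemma 2.2, of both $(\mathcal C,u^{1/z})$ and $(\mathcal C,(u/(1+\epsilon))^{1/z})$. Within a class, $G(x)$ and $G^+(x)$ vary by at most
$$(1+\epsilon)\,\omega(x)\,z(\rho r(x))^{z-1}\alpha r(x)\le\alpha\lambda/4.$$
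So each $v_j$ varies by at most $\alpha$.

Since $|W|\le2s$ and $\rho/\alpha\lesssim1/\epsilon$, the logarithm of the number of classes is $O(k\rho^2\alpha^{-2}L)$. If $\rho>4$, we may instead apply Lemma 2.2 to each of the at most $t$ rings separately, with $\kappa=1$. This gives $O(kt\alpha^{-2}L)$. If $\rho=4$, the first bound is already of this order. Finally, there are at most $2^K=\exp(O(kL))$ choices of $J$. Thus $V$ satisfies the hypothesis of Lemma 2.3 with $D\lesssim kL\min\{\rho^2,t\}$.

**Conclusion.** By (5), (6) and Lemma 2.3,
$$\mathbb E\,Z_{\rho,t}\lesssim\frac{\lambda DL^2}{\eta}\lesssim\epsilon^{-1}kL^3\tau\,\rho^{z-2}\min\{\rho^2,t\}.\qquad∎$$

## 3 Lower Bound

The notation of Section 2 is not used here. A set of fewer than $k$ centers is always padded with distant centers.

### 3.1 Setup

**Lemma 3.1.** *For every integer $M\ge2$, there are an integer $1\le q\lesssim\log M$, a set $\Gamma\subset\{0,1\}^{2q}$ of $M$ vectors with $q$ ones each, and a function $g:\{0,\dots,q\}\to\mathbb R$ with $\sum_s|g(s)|\lesssim\sqrt q$, such that for $v$ uniform in $\{0,1\}^{2q}$ and all $\gamma\in\mathbb R^\Gamma$,*
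$$\mathbb E_v\Big|\sum_{y\in\Gamma}\gamma_y\,g(\langle y,v\rangle)\Big|\ge\|\gamma\|_2/6.$$

We prove this in Section 3.3. Let $k\ge3$ and $k'=\lfloor(k-1)/2\rfloor$. Given a real $R\ge2$ and integers $1\le j\le R^2$ and $M\ge2$, put
$$N=5\lceil jR^z\rceil,\qquad K=\min\{N,k'\},\qquad D=\max\{N,k'\}.$$
Let $e_i$ and $e'_\ell$ denote the standard basis vectors of $\mathbb R^K$ and $\mathbb R^D$. The instance $X$ consists of the $n=KDM=k'NM$ points
$$x_{i\ell y}=(Re_i,\ e'_\ell,\ y/\sqrt q,\ 0),\qquad i\in[K],\ \ell\in[D],\ y\in\Gamma.$$
The $M$ points with a given row $i$ and column $\ell$ form a *cell*. For $-1\le s\le q$, let
$$u_s=\Big(2R^2-\frac{R(s+1)}{2q}\Big)^{z/2}.$$
Then $u_s\asymp R^z$ and $u_s-u_{s+1}\asymp R^{z-1}/q$.

**Two center sets.** Let $J$ be a set of $j$ rows and $\mathcal L$ a set of $k'$ columns. For each $\ell\in\mathcal L$, choose $I_\ell\subseteq J$ and $v_\ell\in\{0,1\}^{2q}$. Call the cells $(i,\ell)$ with $\ell\in\mathcal L$ and $i\in I_\ell$ *selected*. Let $\mathcal C_0=\{(Re_i,0,0,0):i\notin J\}$, and obtain $\mathcal C_1$ by adding the centers
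$$c_\ell=\Big(\frac12\sum_{i\in I_\ell}e_i,\ \frac R2e'_\ell,\ \frac{R}{4\sqrt q}v_\ell,\ h_\ell\Big),\qquad\ell\in\mathcal L.$$
The first three blocks have squared norm at most $R^2$. We can thus choose $h_\ell$ so that $\|c_\ell\|^2=R^2+2R-2-R/(2q)$. Then
$$\|x_{i\ell'y}-c_\ell\|^2=2R^2+R\big(2-\mathbf 1_{i\in I_\ell}-\mathbf 1_{\ell'=\ell}\big)-\frac{R(\langle y,v_\ell\rangle+1)}{2q}.$$
This is at least $2R^2$ unless both indicators equal $1$.

Under both center sets, the points in rows outside $J$ cost $2^{z/2}<u_q$. The points in rows of $J$ cost at least $u_{-1}$, with one exception: under $\mathcal C_1$, a point $x_{i\ell y}$ in a selected cell costs $u_{\langle y,v_\ell\rangle}$. Hence, for $u=u_t$,
$$(f_{\mathcal C_0,u}-f_{\mathcal C_1,u})(x_{i\ell y})=\begin{cases}(u_t-u_{\langle y,v_\ell\rangle})_+,&(i,\ell)\text{ selected},\\0,&\text{otherwise.}\end{cases}\tag{7}$$

### 3.2 Lower Bound for Robust Clustering

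**Lemma 3.2.** *Suppose that $n>m$, that $\epsilon R\sqrt M\log^{3/2}M$ is at most a small constant, and that $N\le k'$ or $16jNM\le m$. Then every robust $(\epsilon,m)$-coreset $S$ of $X$ has at least $n/8$ points.*

*Proof.* We have $j\le K/5$. This is clear if $K=N$, and otherwise follows from $16jNM\le m<k'NM$.

Suppose that $|S|<n/8$. A center at the origin shows that $w_S(S)\le2n$. Call a cell *light* if it contains at most $M/2$ points of $S$ and has weight at most $8M$ in $S$. At least half of all cells are light, so at least $K/3$ rows contain $D/4$ or more light cells. At most $K/8$ rows have weight above $16DM$. We can therefore choose $J$ so that each of its rows has at least $D/4$ light cells and weight at most $16DM$. Let $\mathcal L$ consist of the $k'$ columns with the most light cells in these rows. Then $J\times\mathcal L$ contains at least $jk'/4$ light cells.

*A large discrepancy.* Consider the piecewise linear function that vanishes from $u_{-1}$ onwards and equals $g(s)$ at $u_s$ for $0\le s\le q$. Its changes of slope give coefficients $\beta_t$ with
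$$g(s)=\sum_{t=-1}^{q-1}\beta_t(u_t-u_s)_+,\qquad\sum_t|\beta_t|\lesssim qR^{1-z}\sum_s|g(s)|\lesssim q^{3/2}R^{1-z}.$$
Define
$$\Delta_{i\ell}(v,t)=\sum_{y\in\Gamma}(1-w_S(x_{i\ell y}))(u_t-u_{\langle y,v\rangle})_+.$$
In a light cell, at least $M/2$ of the coefficients $1-w_S(x_{i\ell y})$ equal $1$. So Lemma 3.1 gives $\sum_t|\beta_t|\,\mathbb E_v|\Delta_{i\ell}(v,t)|\gtrsim\sqrt M$.

Sum this over the light cells of $J\times\mathcal L$. By averaging, choose first $t$ and then one $v_\ell$ for each column. Select the light cells in which $\Delta_{i\ell}(v_\ell,t)$ has the sign with the larger total. Let $u=u_t$ and $\mathrm{err}(\mathcal C)=f_{\mathcal C,u}(X)-f_{\mathcal C,u}(S)$. By (7),
$$|\mathrm{err}(\mathcal C_0)-\mathrm{err}(\mathcal C_1)|\gtrsim jk'R^{z-1}\sqrt M\,q^{-3/2}.\tag{8}$$

*The coreset guarantee.* Let $\mathcal C\in\{\mathcal C_0,\mathcal C_1\}$. We show that $|\mathrm{err}(\mathcal C)|\lesssim\epsilon jk'R^zM$, which contradicts (8). Note that $|\mathcal C|<k$ and $n\lesssim jk'R^zM$.

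If $N\le k'$, then $D=k'$. Add to $\mathcal C$ a center on the last axis at distance $u^{1/z}$ from all of $X$, which is possible because $u^{2/z}\ge R^2+2$. The ordinary cost then equals $f_{\mathcal C,u}$. The guarantee at $b=0$ gives $|\mathrm{err}(\mathcal C)|\le\epsilon(2^{z/2}n+jk'Mu)$.

Otherwise $16jDM\le m$. Let $E$ be either of $X$ and $S$, let $E'$ be the other, and let $b$ be the weight in $E$ of the points of cost at least $u$. These points lie in the rows of $J$, so $b\le m$. By Lemma 1.1 and the guarantee at $b$,
$$f_{\mathcal C,u}(E')-f_{\mathcal C,u}(E)\le\mathrm{cost}^{(b)}(E',\mathcal C)-\mathrm{cost}^{(b)}(E,\mathcal C)\le2\epsilon\,\mathrm{cost}^{(b)}(E,\mathcal C).$$
The retained points lie in selected cells or in rows outside $J$. The last cost is therefore at most $8jk'Mu+2^{z/2}\cdot2n$, as required. ∎

*Proof of Theorem 1.4.* It suffices to prove the three terms of the bound separately, using different instances.

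The term $m$ is due to [HJLW23]. Take any $m+1$ distinct points. If $S$ omits $x$, the query $\{x\}$ with $b=m$ forces $w_S(S)=m$. Then $\mathrm{cost}^{(m)}(S,\mathcal C)=0$ for all $\mathcal C$, which is wrong when $\mathcal C$ avoids $X$. So $|S|=m+1$. In view of this bound, we may disregard any instance below that has at most $m$ points.

If $k$ is bounded, then $Q_z+F_z\lesssim m+\epsilon^{-2}$, and a standard example applies [CLSS22, HLW26]. Take $n=\lfloor c\epsilon^{-2}\rfloor$ orthonormal vectors, with $c>0$ small. If $S$ omits at least half of them, let $v$ be the normalized sum of the omitted vectors. The centers $v$ and $-v$ have the same cost on $S$. On $X$, their costs are $O(n)$ and differ by $\Omega(\sqrt n)$, a contradiction.

Now let $k$ be large, let $\Lambda=\ln(1/\epsilon)$, and let $c_1,c_2>0$ be small constants. For $2\le R\le c_1/\epsilon$ and real $1\le j\le R^2$, apply Lemma 3.2 with $\lfloor j\rfloor$ and $M=\max\{2,\lfloor(c_1/(\epsilon R))^2\Lambda^{-3}\rfloor\}$. Here $\log M\lesssim\Lambda$ and $M\le2(c_1/(\epsilon R))^2$. We obtain the lower bound
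$$\Omega\big(kjR^{z-2}\epsilon^{-2}/\Lambda^3\big)\qquad\text{whenever}\quad jR^z\le c_2k\quad\text{or}\quad j^2R^{z-2}\le c_2m\epsilon^2.$$

The choice $R=\min\{(c_2k)^{1/(z+2)},c_1/\epsilon\}$, $j=R^2$ gives $\Omega(Q_z/\Lambda^3)$. If $m\epsilon^2$ is bounded, then $F_z\lesssim Q_z$ and we are done. Otherwise, the following choices have $R\ge2$ and give $\Omega(F_z/\Lambda^3)$.

- For $z\le2$, take $R=\min\{(c_2m\epsilon^2)^{1/(z+2)},c_1/\epsilon\}$ and $j=R^2$.
- For $z>2$, take $R=\min\{(c_2m\epsilon^2)^{1/(z-2)},c_1/\epsilon\}$ and $j=\min\{R^2,(c_2m\epsilon^2R^{2-z})^{1/2}\}$. Then $jR^{z-2}\epsilon^{-2}\asymp m$ if the first term defines $R$, and $jR^{z-2}\epsilon^{-2}\asymp\min\{\epsilon^{-z-2},\sqrt m\,\epsilon^{-z/2}\}$ if the second does. ∎

### 3.3 Proof of Lemma 3.1

Let $q=40\lceil\ln M\rceil$. Draw $M$ independent vectors $(Y,\mathbf 1-Y)$ with $Y$ uniform in $\{0,1\}^q$. The sum modulo $2$ of two or four of them has the form $(Y',Y')$ with $Y'$ uniform. By Hoeffding's inequality, it has fewer than $q/2$ ones with probability at most $e^{-q/8}\le M^{-5}$. Fix an outcome $\Gamma$ in which this never happens.

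Define
$$g(s)=(-1)^s\cos^q\Big(\frac{s-q/2}{4q}\Big).$$
With $a=(s-q/2)^2/(32q)$, we have $1-a\le|g(s)|\le e^{-a}$. The upper bound gives $\sum_s|g(s)|\lesssim\sqrt q$. Since $\langle y,v\rangle$ is binomial with mean $q/2$ and variance $q/4$, the lower bound gives $\mathbb E\,g(\langle y,v\rangle)^2\ge0.98$.

Expanding the power of the cosine writes $g(s)$ as an average of the functions $e^{-i\theta q/2}e^{i(\pi+\theta)s}$ with $|\theta|\le1/4$. Let $y_1,\dots,y_h\in\Gamma$, where $h\in\{2,4\}$, be vectors that do not split into equal pairs. Since the coordinates of $v$ are independent,
$$\Big|\mathbb E\prod_{r=1}^hg(\langle y_r,v\rangle)\Big|\le\max_{|\theta_r|\le1/4}\ \prod_{l=1}^{2q}\Big|\cos\Big(\frac12\sum_r(\pi+\theta_r)y_{r,l}\Big)\Big|\le2^{-q/2}\le M^{-13}.$$
Indeed, $\sum_ry_{r,l}$ is odd for at least $q/2$ coordinates $l$, and each of these contributes a factor of at most $\sin(3/8)<1/2$.

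Let $G=\sum_y\gamma_yg(\langle y,v\rangle)$. Using $|g|\le1$ and $\|\gamma\|_1^2\le M\|\gamma\|_2^2$, we get $\mathbb EG^2\ge\frac12\|\gamma\|_2^2$ and $\mathbb EG^4\le4\|\gamma\|_2^4$. As in the fourth moment method [Ber97], Hölder's inequality yields, for $\gamma\ne0$,
$$\mathbb E|G|\ge(\mathbb EG^2)^{3/2}(\mathbb EG^4)^{-1/2}\ge\|\gamma\|_2/6.\qquad∎$$

## AI Disclosure

This paper, including its proofs, was written by Claude, an AI system.

## References

- [Ber97] B. Berger. The fourth moment method. *SIAM J. Comput.* 26, 1997.
- [Che09] K. Chen. On coresets for $k$-median and $k$-means clustering in metric and Euclidean spaces and their applications. *SIAM J. Comput.* 39, 2009.
- [CLS+22] V. Cohen-Addad, K. G. Larsen, D. Saulpic, C. Schwiegelshohn and O. A. Sheikh-Omar. Improved coresets for Euclidean $k$-means. NeurIPS 2022.
- [CLSS22] V. Cohen-Addad, K. G. Larsen, D. Saulpic and C. Schwiegelshohn. Towards optimal lower bounds for $k$-median and $k$-means coresets. STOC 2022.
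- [CSS21] V. Cohen-Addad, D. Saulpic and C. Schwiegelshohn. A new coreset framework for clustering. STOC 2021.
- [FKRS19] Z. Friggstad, K. Khodamoradi, M. Rezapour and M. R. Salavatipour. Approximation schemes for clustering with outliers. *ACM Trans. Algorithms* 15, 2019.
- [FS12] D. Feldman and L. J. Schulman. Data reduction for weighted and outlier-resistant clustering. SODA 2012.
- [HHLX26] J. Hu, L. Huang, J. Li and B. Xu. Tight coreset bounds for $(k,z)$-clustering in Euclidean and doubling metrics. arXiv:2610.34373.
- [HJLW23] L. Huang, S. H.-C. Jiang, J. Lou and X. Wu. Near-optimal coresets for robust clustering. ICLR 2023.
- [HJLW26] L. Huang, Z. Jiang, Y. Li and X. Wu. Towards tight robust coresets for $k$-medians clustering. arXiv:2507.11260.
- [HLW24] L. Huang, J. Li and X. Wu. On optimal coreset construction for Euclidean $(k,z)$-clustering. STOC 2024.
- [HLW26] P. Huang, Y. Li and X. Wu. Near-tight robust coresets for clustering in Euclidean spaces. arXiv:2611.34063.
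- [JL25] S. H.-C. Jiang and J. Lou. Coresets for robust clustering via black-box reductions to vanilla case. ICALP 2025.
- [LRS15] T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. COLT 2015.
- [NN19] S. Narayanan and J. Nelson. Optimal terminal dimensionality reduction in Euclidean space. STOC 2019.
- [PSS26] M. Prabhu, C. Schwiegelshohn and S. Shyam. The price of capacities for clustering coresets. arXiv:2612.07399.
- [PSSW26] M. Prabhu, C. Schwiegelshohn, S. Shyam and E. Waingarten. Coresets for capacitated clustering via dual concentration. arXiv:2611.09600.
- [RS14] A. Rakhlin and K. Sridharan. Online nonparametric regression. COLT 2014.
- [Zha02] T. Zhang. Covering number bounds of certain regularized linear function classes. *J. Mach. Learn. Res.* 2, 2002.
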